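\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ne}{\mathcal{N}_\varepsilon}
\newcommand{\Pe}{(\mathcal{P}_\varepsilon)}
\newcommand{\ov}{\overline}

\title{\bf Blow-up with Unbounded Energy for an Almost Critical Problem: Sharp Bounds and Mean Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $\Om\subset\R^n$, $n\ge4$, be a smooth bounded domain and let $V>0$. We study the positive solutions of the Dirichlet problem for $-\Delta u+Vu=u^{\frac{n+2}{n-2}-\e}$ as $\e\to0$, without assuming that their energy is bounded. We prove that, on compact sets, the energy of every solution is at most of order $|\ln\e|$ if $n=4$, $\e^{-1/2}$ if $n=5$, and $\e^{-(n-2)/4}$ if $n\ge6$. These bounds are optimal in every dimension and every domain. Without any symmetry, we construct solutions with any number of bubbles up to this order, provided that $V$ has a strict local maximum set, which we require to have interior if $n\ge7$. In dimensions $4$, $5$ and $6$, the bubbles of the largest of these solutions fill a set of positive measure, and their density and heights are given by an obstacle problem.

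\bigskip
\noindent{\bf MSC 2020}: 35B33, 35B44, 35B45, 35J20, 35R35.

\section{Introduction and Main Results}

This paper concerns the whole set of solutions of the problem
\[
\Pe:\qquad
\begin{cases}
-\Delta u+Vu=u^{p-\e},\quad u>0&\mbox{in }\Om,\\
u=0&\mbox{on }\partial\Om .
\end{cases}
\]
Here $\Om\subset\R^n$ is a smooth bounded domain, $n\ge4$, $V\in C^2(\ov\Om)$ is positive, $p=(n+2)/(n-2)$, and $\e>0$ is small. This is the subcritical approximation of a Yamabe type equation, and its solutions show how compactness is lost at the critical exponent.

For $V\equiv0$, concentration at one point was described in \cite{BP,Han,Rey}, and concentration at several points in \cite{BLR}. For equations with a potential, see \cite{FKK,KL}. For Yamabe type equations in dimension three \cite{LZhu}, or with a potential below the geometric one \cite{Druet}, a bound on the energy is a consequence of the equation. Above this threshold, there are critical equations with solutions of arbitrarily large energy. The constructions in \cite{WY,CWY,LWX} obtain such solutions from symmetry or periodicity, with bubbles placed on a circle or on a lattice of lower dimension.

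We write $q=p-\e$, $m=(n-2)/2$, $L=-\Delta+V$, and we set $\sigma_4=1$ and $\sigma_n=0$ for $n\ge5$. The solutions of $\Pe$ are the positive critical points on $H^1_0(\Om)$ of
\[
I(u)=\frac12\|u\|^2-\frac1{q+1}\int_\Om|u|^{q+1},\qquad \|u\|^2=\int_\Om(|\nabla u|^2+Vu^2).
\]
By \cite{CGS}, the positive solutions of $-\Delta u=u^p$ in $\R^n$ are the bubbles
\[
\de_{a,\la}(x)=c_0\la^m(1+\la^2|x-a|^2)^{-m},\qquad c_0=(n(n-2))^{m/2}.
\]
Their projections are $\pi\de_{a,\la}=L^{-1}\de_{a,\la}^p$, where $L^{-1}$ is taken with zero boundary values. We put
\[
S_n=\int_{\R^n}\de_{0,1}^{p+1},\qquad \ov c_1=\int_{\R^n}\de_{0,1}^p,\qquad \ov c_2=\frac{mS_n}{p+1},\qquad
\ov c_3=\begin{cases}c_0^2|\mathbb S^3|&\mbox{if }n=4,\\ \int_{\R^n}\de_{0,1}^2&\mbox{if }n\ge5.\end{cases}
\]

Ben Ayed and El Mehdi \cite{BE} described the interior blow-up of solutions of $\Pe$ with \emph{bounded energy} (and with zero weak limit if $n\le6$). The concentration points converge to critical points of $V$, and all the concentration rates are of order
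\[
\la_\e:=\big(|\ln\e|^{\sigma_n}/\e\big)^{1/2}.
\]
They constructed clusters of a fixed number of bubbles in \cite{Clus}.

Our goal is to find out what happens without the energy assumption: how large a solution can be, and how the bubbles arrange themselves when there are very many of them. The answer involves the quantity
\[
\Ne:=|\ln\e|\ \mbox{ if }n=4,\qquad \Ne:=\e^{-1/2}\ \mbox{ if }n=5,\qquad \Ne:=\e^{-(n-2)/4}\ \mbox{ if }n\ge6 .
\]

\begin{thm}\label{t1}
Let $n\ge4$ and let $K\subset\Om$ be compact. There are $C,\e_0>0$ such that, for $\e<\e_0$, every solution $u$ of $\Pe$ has the following properties, where $M=\max_Ku$.
\begin{enumerate}
\item[(a)] $M\le C\la_\e^{m}$.
\item[(b)] $\int_K(|\nabla u|^2+u^{q+1})\le C\Ne$.
\item[(c)] If $M\ge2$, then $\int_K(u+u^q)$ is at most $CM^{-1}\ln M$ for $n=4$, and at most $CM^{-1/3}$ for $n=5$.
\end{enumerate}
\end{thm}

By (c), interior blow-up forces the limit of the solutions to be zero when $n=4,5$. This was expected in \cite[Remark 1.3]{BE} for bounded energy.

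The next theorem shows that these estimates are optimal. We assume that
\[
(H)\qquad\mbox{there is an open set }D_0\Subset\Om\mbox{ such that }V_0:=\max_{\ov D_0}V>\max_{\partial D_0}V .
\]
We call the maximum \emph{flat} if $V=V_0$ on some ball contained in $D_0$. From now on, $\la$ is the large solution of
\begin{equation}\label{lam}
\ov c_3V_0\,\la^{-2}\ln^{\sigma_n}\la=\ov c_2\,\e .
\end{equation}
Thus $\la\asymp\la_\e$, where $\asymp$ means that the ratio lies between two positive constants. We also put $D=\{x\in D_0:V(x)>(1-\eta)V_0\}$, where $\eta>0$ is a small constant fixed in Section 4.

\begin{thm}\label{t2}
Let $n\ge4$ and assume $(H)$. There are $c,\e_0>0$ such that, for $\e<\e_0$ and for every integer $N$ with
\[
1\le N\le\begin{cases}c\,\Ne&\mbox{if }4\le n\le6,\mbox{ or if the maximum is flat},\\ c\,\e^{-2(n-2)/(n+2)}&\mbox{otherwise},\end{cases}
\]
problem $\Pe$ has a solution $u_{\e,N}$ with exactly $N$ bubbles. More precisely, there are $a_1,\dots,a_N\in D$ and $\la_1,\dots,\la_N\in[\la/2,2\la]$ such that, as $\e\to0$ and uniformly in $N$ and $i\ne j$,
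\[
\la|a_i-a_j|\to\infty,\qquad u_{\e,N}\asymp\sum_{i=1}^N\pi\de_{a_i,\la_i}\ \mbox{ in }\Om,\qquad \|u_{\e,N}\|^2=N(S_n+o(1)),
\]
and $u_{\e,N}=(1+o(1))\de_{a_i,\la_i}$ in $B(a_i,R/\la)$ for each fixed $R$. Different values of $N$ give different solutions.
\end{thm}

\begin{cor}\label{cor}
Assume $(H)$, with a flat maximum if $n\ge7$. For every compact set $K$ with $D_0\subset K\subset\Om$, we have
\[
\sup\Big\{\int_K|\nabla u|^2:\ u\mbox{ solves }\Pe\Big\}\asymp\Ne\qquad\mbox{as }\e\to0 .
\]
If $\Om$ is uniformly convex and the outer normal derivative of $V$ is positive on $\partial\Om$, the same holds with $\Om$ in place of $K$.
\end{cor}

Finally, we describe $u_{\e,N}$ when $N\asymp\Ne$. For $x\in\ov D$ and small $w\in\R$, the function
\begin{equation}\label{phi}
s\mapsto\varphi(x,s,w):=s+\frac{V(x)}{2V_0}e^{-2s}-we^{-ms}
\end{equation}
has a nondegenerate local minimum point $s(x,w)$ near $0$. Let $\Phi(x,w)$ be the value at this point. Since $\partial_w\Phi<0$, for $\Lambda$ near $1/2$ the equation $\Phi(x,\psi_\Lambda(x))=\Lambda$ defines a function $\psi_\Lambda\in C^2(\ov D)$. It is a smooth increasing function of $V(x)$. We put
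\[
s_\Lambda(x)=s(x,\psi_\Lambda(x)),\qquad k_\e=\frac{\ov c_1}{\ov c_2\e\la^m},\qquad \nu_\e=\frac{\ov c_1k_\e}{\la^{m}},\qquad
\chi=\begin{cases}0&\mbox{if }n=4,5,\\V_0&\mbox{if }n=6.\end{cases}
\]
Note that $\nu_\e\asymp1/\Ne$ for $n\le6$. We denote the Dirac mass at $a$ by $\mathcal D_a$.

\begin{thm}\label{t3}
Let $4\le n\le6$ and assume $(H)$. Let $u_\e=u_{\e,N_\e}$ be the solutions constructed in the proof of Theorem \ref{t2}, where $\e\to0$ and $N_\e\asymp\Ne$. Along a subsequence, there are a constant $\Lambda$ and a function $\rho\in L^\infty(\Om)$, with $\rho\ge0$, $\rho\not\equiv0$ and $\operatorname{supp}\rho\subset D$, such that the following hold.
\begin{enumerate}
\item[(a)] $k_\e u_\e\to w$ in $L^1(\Om)$, where $w\in C^1(\ov\Om)$ vanishes on $\partial\Om$ and solves the obstacle problem
\[
-\Delta w+Vw=\chi w^2+\rho\ \mbox{ in }\Om,\qquad w\ge\psi_\Lambda\ \mbox{ in }D,\qquad w=\psi_\Lambda\ \mbox{ on }\operatorname{supp}\rho .
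\]
\item[(b)] Every limit of concentration points lies in the contact set $\{x\in D:w=\psi_\Lambda\}$. Moreover, $\la_i=\la e^{s_\Lambda(a_i)}(1+o(1))$ uniformly in $i$.
\item[(c)] In the sense of measures, $\nu_\e\sum_i\mathcal D_{a_i}\to e^{ms_\Lambda}\rho$ and $\nu_\e|\nabla u_\e|^2\to S_ne^{ms_\Lambda}\rho$.
\end{enumerate}
In particular, $u_\e$ blows up on a set of positive Lebesgue measure.
\end{thm}

\begin{rem}
(1) If $V$ is a Morse function, almost no point of this blow-up set is critical for $V$. Hence the description in \cite{BE} fails without the energy bound.

(2) For $n=6$ we have $k_\e=1/V_0$ and $2\Phi=1+\ln(V/V_0-2w)$. Thus $u_\e$ itself converges, to a function $u_0$ which does \emph{not} solve the critical equation. For some constant $\kappa>0$, it solves
\[
\min\{-\Delta u_0+Vu_0-u_0^2,\ 2u_0-V+\kappa\}=0\quad\mbox{in }D .
\]

(3) Assumption $(H)$ cannot simply be dropped. In a ball with $V$ constant the solution is unique \cite{GNN,Kwong}, so its energy is bounded.

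(4) For $n\ge7$ the exponent in Theorem \ref{t1}(b) is optimal in the class of smooth potentials, but we do not determine the best exponent for a given potential with a non-flat maximum. We do not estimate the energy near the boundary of a general domain, and we do not claim that all solutions of energy $\asymp\Ne$ behave as in Theorem \ref{t3}.
\end{rem}

Theorem \ref{t1} comes from a Pohozaev identity at the highest peak, in the spirit of the analysis of simple blow-up points by Schoen and Li \cite{Li}. For $\e=0$, inequalities of the same type as (c) are due to Li and Zhang \cite{LZhang} and to Bahoura \cite{Bah}. For Theorem \ref{t2}, we minimize a reduced energy in the rates and maximize it in the points. The idea of comparing $N$ bumps with $N-1$ bumps comes from subcritical problems \cite{CPS,AW}; see also \cite{LNW,AWZ} for the number of spikes in a Neumann problem. In those works the interactions decay exponentially. Here each bubble feels all the others at leading order, and the rates are additional unknowns. We control the interactions in the Kato norm, and we obtain convexity in the rates, uniformly in $N$, from Cauchy estimates for complex rates. Theorem \ref{t3} follows by moving one bubble at a time, as in the classical theory of Fekete points. It is an analogue of the obstacle problem found by Sandier and Serfaty \cite{SS} for Ginzburg--Landau vortices.

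Section 2 contains the proof of Theorem \ref{t1}. In Section 3 we carry out the reduction. In Section 4 we choose the concentration parameters and prove Theorem \ref{t2} and Corollary \ref{cor}. Theorem \ref{t3} is proved in Section 5.

\section{Estimate of the blow-up rate and of the energy}

We first estimate a rescaled solution near a point where its height is almost maximal. In this section $B_R=B(0,R)$.

\begin{pro}\label{peak}
Given $C_0\ge1$, there are $C,R_0,\e_0>0$ with the following property. Let $R\ge R_0$, $0<\e<\e_0$ and $0\le\widetilde V\le C_0R^{-2}$. If
\[
-\Delta v+\widetilde Vv=v^q,\quad 0<v\le C_0\quad\mbox{in }B_R,\qquad v(0)=1,
\]
then
\begin{equation}\label{key}
\e+\inf_{B_R}v\le CR^{-2}\ln^{\sigma_n}R .
\end{equation}
\end{pro}

\begin{proof}
It suffices to take a sequence with $\e\to0$ and $R\to\infty$, and to prove \eqref{key} along a subsequence with some constant. By elliptic estimates and \cite{CGS}, we may assume that $v$ converges in $C^1_{\rm loc}(\R^n)$ to a bubble $U$. At infinity $U\sim A|y|^{2-n}$, where $(n-2)|\mathbb S^{n-1}|A=\int U^p$.

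Let $r\le R/4$ be the largest radius such that $v\le2U$ in $B_r$. Then $r\to\infty$ and $\inf_{B_R}v\le Cr^{2-n}$. In $B_r$ we have $|\Delta v|\le C(1+|y|)^{-n}$, so $|\nabla v|\le C(1+|y|)^{1-n}$ in $B_{r/2}$. Put $\hat v(x)=r^{n-2}v(rx)$. Multiplying the equation by $y\cdot\nabla v+mv$ and integrating, we get
\[
\frac{m\e}{q+1}\int_{B_{r/2}}v^{q+1}-r^{2-n}\mathcal B(\hat v)
=\frac{r}{2(q+1)}\int_{\partial B_{r/2}}v^{q+1}-\int_{B_{r/2}}\widetilde Vv\,(y\cdot\nabla v+mv),
\]
where
\[
\mathcal B(\hat v)=\int_{\partial B_{1/2}}\Big(\frac12(\partial_\nu\hat v)^2-\frac14|\nabla\hat v|^2+m\hat v\,\partial_\nu\hat v\Big)=O(1).
\]
Since $\int_{B_r}U^2\le C\ln^{\sigma_n}r$, it follows that
\begin{equation}\label{poh}
c\,\e-r^{2-n}(\mathcal B(\hat v)+o(1))\le CR^{-2}\ln^{\sigma_n}R .
\end{equation}
If $r/R$ is bounded below, this proves \eqref{key}, because $n\ge4$.

Assume now that $r/R\to0$. Then $v(rx_0)=2U(rx_0)$ for some $x_0$ with $|x_0|=1$. Thus $\hat v(x_0)\to2A$, and we may assume that $x_0\to x_\infty$. We have
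\[
-\Delta\hat v+r^2\widetilde V(r\,\cdot)\hat v=f:=r^nv^q(r\,\cdot),\qquad r^2\widetilde V\to0 .
\]
In $B_1$ we have $\hat v\le C|x|^{2-n}$. Moreover $f\to(\int U^p)\mathcal D_0$ in $B_1$ by dominated convergence, and $f\to0$ uniformly on compact subsets of $B_1\setminus\{0\}$. Along a subsequence, therefore,
\[
\hat v\to A|x|^{2-n}+H\quad\mbox{in }C^1_{\rm loc}(B_1\setminus\{0\}),
\]
with $H$ harmonic in $B_1$. A direct computation gives $\mathcal B(\hat v)\to-\frac12(n-2)^2|\mathbb S^{n-1}|AH(0)$. By \eqref{poh}, it remains to prove that $H(0)>0$.

We may assume that $\int_{B(rx_0,r/2)}v^q\to\beta\in[0,\infty]$. For fixed $T\ge2$, the maximum principle bounds $\hat v$ from below by the Green potential of $f$ for $-\Delta+C_0r^2R^{-2}$ in $B_T$. This Green function converges to that of $-\Delta$, and it is bounded below on $B_{3/2}\times B_{3/2}$. We keep only the parts of $f$ in $B_{1/2}$ and in $B(x_0,1/2)$, pass to the limit, and then let $T\to\infty$. This gives $H\ge c\beta\ge0$ in $B_1$. So we may assume that $\beta=0$.

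We claim that $r^2v^{q-1}$ is then bounded in $B(rx_0,r/4)$. If not, let $y_0$ maximize $(r/2-|y-rx_0|)^2v(y)^{q-1}$ in $B(rx_0,r/2)$. Along a subsequence the maximum tends to infinity. Hence $v(y_0+v(y_0)^{(1-q)/2}\,\cdot)/v(y_0)$ is bounded in $B_1$, and so is its Laplacian. It follows that $v\ge v(y_0)/2$ on a ball of radius $c\,v(y_0)^{(1-q)/2}$, and so
\[
c\le\int_{B(rx_0,r/2)}v^{n(q-1)/2}\le C\int_{B(rx_0,r/2)}v^q .
\]
Here we used $v\le C_0$ and $n(q-1)/2\ge q$. This contradicts $\beta=0$ and proves the claim.

By the claim, $|\Delta\hat v|\le C\hat v$ in $B(x_0,1/4)$. Harnack's inequality and gradient estimates show that $\hat v$ is uniformly Lipschitz in $B(x_0,1/8)$. Hence $H(x)\to2A-A>0$ as $x\to x_\infty$. Since $H\ge0$ is harmonic, we conclude that $H(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix an open set $\Om'$ with $K\subset\Om'\Subset\Om$. We first note that
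\begin{equation}\label{mass}
\int_{\Om'}(u+u^q)\le C\min\{1,\inf_{\Om'}u\}.
\end{equation}
Indeed, let $0\le\zeta\in C_c^\infty(\Om)$ be equal to $1$ on $\Om'$, and let $j=2q/(q-1)$. Testing the equation with $\zeta^j$ gives $\int u^q\zeta^j\le C\int u\zeta^{j-2}$. By H\"older's inequality both sides are bounded. By the weak Harnack inequality for $Lu\ge0$, the right side is also at most $C\inf_{\Om'}u$.

In view of \eqref{mass}, we may assume in (a) and (c) that $M$ is large. Let $b$ maximize $\operatorname{dist}(x,\partial\Om')^{2n}u(x)$ in $\Om'$. Put $d=\operatorname{dist}(b,\partial\Om')$ and $M'=u(b)$, so that $M'\ge cMd^{-2n}$. Proposition \ref{peak} applies to
\[
v(y)=u\big(b+M'^{(1-q)/2}y\big)/M',\qquad R=\tfrac d2M'^{(q-1)/2}\ge cM^{(q-1)/2}.
\]
It gives $\e\le CM^{1-q}\ln^{\sigma_n}M$. Hence $M^\e\le C$, and so $\e\le CM^{-2/m}\ln^{\sigma_n}M$. This is (a).

For $n=4,5$ we have $2n(q-2)\ge3$, and the proposition also gives
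\[
\inf_{\Om'}u\le Cd^{-2}M'^{2-q}\ln^{\sigma_n}M'\le CM^{2-q}\ln^{\sigma_n}M\le CM^{2-p}\ln^{\sigma_n}M .
\]
Together with \eqref{mass}, this is (c).

Finally, $\int_Ku^{q+1}\le M\int_Ku^q$. This is at most $C\Ne$, by (a) and (c) if $n=4,5$, and by (a) and \eqref{mass} if $n\ge6$. The gradient bound follows from this estimate on a larger compact set and from Caccioppoli's inequality.
\end{proof}

\section{Reduction for an unbounded number of bubbles}

Let $K\subset\Om$ be the closure of a smooth connected open set containing $\ov D_0$. For $a=(a_1,\dots,a_N)\in K^N$, put
\[
\e_{ij}=(\la|a_i-a_j|)^{2-n},\qquad \Sigma_i=\Sigma_i(a)=\sum_{j\ne i}\e_{ij}.
\]
Let $\theta\in(0,1)$ be a small constant. We call $a$ \emph{admissible} if, for some $\mu$,
\begin{equation}\label{adm}
\max_i\Sigma_i\le\mu,\qquad \la^{2-n}\le\mu\le\theta\min\{\e,1/N\}.
\end{equation}
Deleting points preserves admissibility, and a single point is admissible for small $\e$. Since $\Sigma_i\ge c(N-1)\la^{2-n}$, we have $N\le C\e\la^{n-2}$. Hence
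\begin{equation}\label{low}
N\mu\to0\qquad\mbox{if }n=4,5 .
\end{equation}

In this section, constants depend only on $n$, $\Om$, $K$, $V_0$ and a bound for $\|V\|_{C^1}$, and the inequality in $(H)$ is not used. The symbol $o(1)$ refers to $\e\to0$. It is uniform in $N$, in the admissible configuration, and in the parameters $t_i$ introduced below. We often use that $\la^\e\to1$.

\subsection{Potential estimates}

We write $\de_i=\de_{a_i,\la}$, $W_i=\pi\de_i$, $S=\sum\de_i$, $W=\sum W_i$ and $d(x)=\operatorname{dist}(x,\partial\Om)$. The Green function $G$ of $L$ satisfies (see \cite{Zhao,CZ})
\[
G(x,y)\asymp\frac{\min\{1,d(x)d(y)|x-y|^{-2}\}}{|x-y|^{n-2}},\qquad
\frac{G(x,y)G(y,z)}{G(x,z)}\le\frac{C}{|x-y|^{n-2}}+\frac C{|y-z|^{n-2}} .
\]
Let $[g]=\sup_{x\in\Om}\int_\Om|x-y|^{2-n}|g(y)|\,dy$ be the Kato norm. The second inequality and Fubini's theorem give
\begin{equation}\label{3G}
|L^{-1}(gP)|\le C[g]\,P\qquad\mbox{whenever }P=L^{-1}f\mbox{ with }f\ge0 .
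\end{equation}
The first one and the maximum principle give
\begin{equation}\label{Wi}
W_i\le\de_i,\qquad W_i\asymp d\,\de_i,\qquad \la^{-m}L^{-1}1\le CW_i .
\end{equation}
In particular $\de_i^p\le C\de_i^{p-1}W_i+C\la^{-m-2}$. Therefore
\begin{equation}\label{3G2}
|L^{-1}(g\de_i^p)|\le C\big([g\de_i^{p-1}]+\la^{-2}\|g\|_\infty\big)W_i .
\end{equation}

For small $s\in\mathbb C$, the functions $\de_{a_i,\la e^s}=\de_i(1+O(|s|))$ and $\pi\de_{a_i,\la e^s}=W_i(1+O(|s|))$ are defined by the same formulas as before, with principal powers. Their difference $\vartheta$ solves $L\vartheta=V\de_{a_i,\la e^s}$ and is $O(\la^{-m})$ on $\partial\Om$. Thus $|\vartheta|\le C\la^{-m}+C\int_\Om|x-y|^{2-n}\de_i(y)\,dy$, which gives
\begin{equation}\label{vt}
|\vartheta(x)|\le C\min\big\{\e\la^m,\ (\la^{-1}+|x-a_i|)\de_i(x)\big\}.
\end{equation}

Define $\ell$ and $h$ by $(\la\ell)^{2-n}=\mu$ and $h=\la^m\mu$. Then $\ell\le1$, $\la\ell\to\infty$ and $|a_i-a_j|\ge\ell$. From now on $B_i=B(a_i,c_K\ell)$, where $c_K=\frac14\min\{1,\operatorname{dist}(K,\partial\Om)\}$. If $a_i$ is a center nearest to $x$, then $|x-a_j|\ge|a_i-a_j|/2$ for all $j$, and so
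\begin{equation}\label{near}
S(x)-\de_i(x)\le Ch .
\end{equation}
Consequently
\begin{equation}\label{inout}
S\le C\de_i\ \mbox{ in }B_i,\qquad S\le Ch\ \mbox{ outside }\textstyle\bigcup_iB_i .
\end{equation}
For fixed $R\ge1$, we call the balls $B(a_i,R/\la)$ the \emph{cores}, and we denote their complement in $\Om$ by $\Om_R$. In the $i$-th core, $S$ and $W$ are both equal to $(1+o(1))\de_i$.

\begin{lem}\label{kato}
We have $[S^{q-1}]\le C$ and $[\min(h,\de_i)^{q-1}]\le C\mu^{1/m}$. For fixed $R\ge1$,
\[
[S^{q-1}\mathbf 1_{\Om_R}]\le C\big(R^{-2}+(N\mu)^{1/m}\big)+o(1).
\]
\end{lem}

\begin{proof}
Since $\de_i$ and $h$ are at least $c\la^{-m}$, we may replace $q-1$ by $p-1=2/m$. The function $S$ is bounded by the Newtonian potential of a measure of mass $CN\la^{-m}$. By the weak $L^{n/(n-2)}$ estimate, its symmetric decreasing rearrangement is at most $CN\la^{-m}|y|^{2-n}$. The Hardy--Littlewood inequality then gives
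\[
[\min(h,S)^{p-1}]\le C\int_{\R^n}|y|^{2-n}\min(h,N\la^{-m}|y|^{2-n})^{p-1}dy=C(N\mu)^{1/m}.
\]
With a single bubble in place of $S$, this is the second claim. By \eqref{inout}, it also bounds the contribution of the complement of $\bigcup B_j$ to the other two norms.

Now fix $x$ and a nearest center $a_i$. For $j\ne i$ and $y\in B_j$ we have $|x-y|\ge|a_i-a_j|/4$. Hence these balls contribute at most
\[
C\sum_{j\ne i}|a_i-a_j|^{2-n}\int_{B_j}\de_j^{p-1}\le C\ell^{2-n}\cdot\la^{-2}\ell^{n-4}\ln(\la\ell)=o(1).
\]
By scaling, $B_i$ contributes at most $C$, and $B_i\cap\Om_R$ at most $CR^{-2}$.
\end{proof}

\subsection{The reduced functional}

Fix a radial function $0\le\zeta_0\in C_c^\infty(B(0,1))$ with $\zeta_0\not\equiv0$, and put
\[
\zeta_j=\partial_j\zeta_0\quad(1\le j\le n),\qquad \zeta_{ij}(x)=\la^{m+2}\zeta_j(\la(x-a_i))\quad(0\le j\le n).
\]
Let $Z_0=\partial_s\de_{0,e^s}|_{s=0}$ and $Z_j=\partial_j\de_{0,1}$. The matrix $(\int\zeta_jZ_k)$ is diagonal with positive entries. Indeed, $Z_0>0$ in $B(0,1)$, and $\int\zeta_jZ_j=\frac1n\int\zeta_0\de_{0,1}^p$ for $j\ge1$.

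Let $X$ be the Banach space of continuous functions $\phi:\Om\to\mathbb C$ with $\|\phi\|_*:=\sup|\phi|/W<\infty$. We give $\mathbb C^{N(n+1)}$ and $X\times\mathbb C^{N(n+1)}$ the maximum norm. For $\|u-W\|_*<1/2$, define
\[
\Theta(u,\xi)=\Big(u-L^{-1}\Big(u^q+\sum\xi_{ij}\zeta_{ij}\Big),\ \Big(\int_\Om\zeta_{ij}u\Big)_{ij}\Big)\in X\times\mathbb C^{N(n+1)}.
\]
We have $|\zeta_{ij}|\le C\de_i^p$, and $L^{-1}W^q\le CW$ by \eqref{3G} and Lemma \ref{kato}. Hence $\Theta$ is holomorphic, with uniformly bounded first and second derivatives.

\begin{lem}\label{lin}
For $\theta$ and $\e$ small, $\Theta'(W,0)$ is invertible, and its inverse is uniformly bounded.
\end{lem}

\begin{proof}
The operator is a compact perturbation of the identity, so it suffices to prove a uniform lower bound. If there is none, we find a sequence with $\e\to0$ and $N\mu\to0$, and pairs $(\phi,\xi)$ of norm $1$, such that $\max_{ij}|\int\zeta_{ij}\phi|\to0$ and
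\[
\|g\|_*\to0,\qquad\mbox{where }g=\phi-L^{-1}\Big(qW^{q-1}\phi+\sum\xi_{ij}\zeta_{ij}\Big).
\]
Choose any index $i$ for each term of the sequence. The functions $\la^{-m}(\phi-g)(a_i+y/\la)$ and their Laplacians are locally bounded. Along a subsequence, $\xi_{ij}\to\ov\xi_j$ and $\la^{-m}\phi(a_i+y/\la)\to\ov\phi$ locally uniformly, where
\[
-\Delta\ov\phi=p\de_{0,1}^{p-1}\ov\phi+\sum_j\ov\xi_j\zeta_j,\qquad|\ov\phi|\le\de_{0,1},\qquad\int\zeta_j\ov\phi=0\quad(0\le j\le n).
\]
Testing with the $Z_k$ gives $\ov\xi=0$. By the nondegeneracy of the bubble \cite{BiE}, $\ov\phi$ is a linear combination of the $Z_k$. The orthogonality conditions then give $\ov\phi=0$.

Since $i$ was arbitrary, $|\xi|\to0$ and $|\phi|\le o(1)W$ on all the cores, for each fixed $R$. Now \eqref{3G} and Lemma \ref{kato} give $\|\phi\|_*\le CR^{-2}+o(1)$. For large $R$ this is a contradiction.
\end{proof}

For small $t\in\mathbb C^N$, define $T(t)$ by $T_{i0}=\int\zeta_0\de_{0,e^{t_i}}$ and $T_{ij}=0$ for $j\ge1$. The first component of $\Theta(W,0)$ is $L^{-1}(\sum\de_i^p-W^q)$. In the $i$-th core, the function in brackets is $o(1)\de_i^p$. On $\Om_R$ we use \eqref{3G}, \eqref{3G2} and Lemma \ref{kato}. Since $R$ is arbitrary, we obtain
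\[
\|\Theta(W,0)-(0,T(0))\|\le C\theta^{1/m}+o(1).
\]
For $\theta$ and $\e$ small, the inverse function theorem therefore gives balls $\mathcal U$ and $\mathcal V$ of small fixed radii, centered at $(W,0)$ and $(0,T(0))$, with the following properties. The map $\Theta$ is injective on $\mathcal U$, we have $\mathcal V\subset\Theta(\mathcal U)$, and $\Theta^{-1}:\mathcal V\to\mathcal U$ is holomorphic with uniformly bounded derivative.

We fix a small $t_0\in(0,1/4)$ and decrease $\theta$ so that, for $|t|=\max|t_i|\le2t_0$,
\[
(u_{a,t},\xi_{a,t}):=\Theta^{-1}(0,T(t))
\]
is defined, and so that this point and its image lie in the concentric balls of half the radii. Thus
\begin{equation}\label{red}
Lu_{a,t}=u_{a,t}^q+\sum\xi_{ij}\zeta_{ij},\qquad\int_\Om\zeta_{ij}u_{a,t}=T_{ij}(t),\qquad|u_{a,t}-W|\le W/4 .
\end{equation}
For real $t$, uniqueness shows that $u_{a,t}$ is real, hence positive. By \eqref{Wi}, the space $X$ does not depend on $a$, up to an equivalent norm. So $u_{a,t}$ depends smoothly on $a$, by the implicit function theorem. By \eqref{red}, the dependence on $a$ and $t$ is also smooth in $C^1(\ov\Om)$.

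We extend $I$ holomorphically, replacing $|\nabla u|^2$ by $\nabla u\cdot\nabla u$ and $|u|^{q+1}$ by $u^{q+1}$. The reduced functional is
\[
\F(a,t)=I(u_{a,t}).
\]

\begin{lem}\label{crit}
If $t$ is real and $(a,t)$ is a critical point of $\F$, then $u_{a,t}$ solves $\Pe$.
\end{lem}

\begin{proof}
Differentiating the constraints in \eqref{red}, we find
\begin{equation}\label{der}
\partial_{t_i}\F=\xi_{i0}\,\partial_{t_i}T_{i0},\qquad \partial_{a_{i,k}}\F=\sum_{j=0}^n\xi_{ij}\int_\Om u_{a,t}\,\partial_k\zeta_{ij}.
\end{equation}
Since $t_0$ is small, $\partial_{t_i}T_{i0}>0$, and so $\xi_{i0}=0$. Since $\mathcal U$ is small, the matrix $(\la^{-1}\int u_{a,t}\partial_k\zeta_{ij})_{1\le j,k\le n}$ is close to $(-\int\zeta_jZ_k)$, and so it is invertible. Hence $\xi=0$.
\end{proof}

The next lemma compares $u_{a,t}$ with an approximate solution.

\begin{lem}\label{path}
Let $(u^0,\xi^0)\in\mathcal U$ satisfy $\Theta(u^0,\xi^0)=(L^{-1}E,T(t)+\beta)\in\mathcal V$, with $E$ bounded. Put $\kappa=\|L^{-1}E\|_*+|\beta|$. Then $\|u_{a,t}-u^0\|_*+|\xi_{a,t}-\xi^0|\le C\kappa$ and
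\[
|\F(a,t)-I(u^0)|\le C\kappa\int_\Om|E|W+(|\xi^0|+C\kappa)\sum_{i,j}|\beta_{ij}| .
\]
\end{lem}

\begin{proof}
For $0\le\tau\le1$, let $(u^\tau,\xi^\tau)=\Theta^{-1}\big((1-\tau)L^{-1}E,\,T(t)+(1-\tau)\beta\big)$. This path has speed at most $C\kappa$ and ends at $(u_{a,t},\xi_{a,t})$. Along it,
\[
\frac d{d\tau}I(u^\tau)=(1-\tau)\int_\Om E\,\partial_\tau u^\tau-\sum\xi^\tau_{ij}\beta_{ij}.
\]
Integration in $\tau$ gives the result.
\end{proof}

\subsection{Case of one bubble}

\begin{pro}\label{one}
For $b\in K$ and $s\in\mathbb C$ with $|s|\le2t_0$, we have $\|u_{b,s}-\pi\de_{b,\la e^s}\|_*+|\xi_{b,s}|=o(1)$ and
\[
\F(b,s)=C_\e+\ov c_2\e\Big(s+\frac{V(b)}{2V_0}e^{-2s}\Big)+o(\e).
\]
Here $C_\e$ does not depend on $(b,s)$, and $C_\e\to S_n/n$.
\end{pro}

\begin{proof}
Write $\de=\de_{b,\la e^s}$ and $\pi\de=\de-\vartheta$. We apply Lemma \ref{path} to $(\pi\de,0)$. Then $|\beta|\le C\e$ by \eqref{vt}, and
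\[
|E|=|\de^p-(\pi\de)^q|\le C\e|\ln\e|\,|\de|^p+C|\de|^{p-1}|\vartheta| .
\]
The first bound in \eqref{vt} gives $\int|E|W\le C\e|\ln\e|$. The second one and \eqref{3G2} give $\kappa\le C(\e|\ln\e|+\la^{-1})$. This proves the first claim and shows that $\F(b,s)=I(\pi\de)+o(\e)$.

By \eqref{vt}, we have $\int|\de|^p|\vartheta|\le C\e$ and $\int|\de|^{p-1}|\vartheta|^2\le C\e/\la$. Hence
\[
I(\pi\de)=\frac12\int_\Om\de^p\pi\de-\frac1{q+1}\int_\Om(\pi\de)^{q+1}
=\frac12\int_{\R^n}\de^{p+1}-\frac1{q+1}\int_{\R^n}\de^{q+1}+\frac12\int_\Om\de^p\vartheta+o(\e).
\]
By scaling and analytic continuation, the first two integrals on the right equal $S_n$ and $(\la e^s)^{-m\e}\int\de_{0,1}^{q+1}$. These two terms give $C_\e+\ov c_2\e s+o(\e)$. Finally, Green's formula and \eqref{vt} give
\[
\int_\Om\de^p\vartheta=\int_\Om V\de\,\pi\de+O(\la^{2-n})=\ov c_3V(b)e^{-2s}\la^{-2}\ln^{\sigma_n}\la+o(\e).
\]
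We conclude by \eqref{lam}.
\end{proof}

\subsection{Addition of a bubble}

The error in the next expansion is small compared with the interaction of the last bubble alone. This is what allows $N$ to be large.

\begin{pro}\label{add}
Let $N\ge2$, let $a=(a',b)$ be admissible, and let $t=(t',s)\in\mathbb C^N$ with $|t|\le2t_0$. Then
\begin{equation}\label{split}
\|u_{a,t}-u_{a',t'}-u_{b,s}\|_*=o(1),\qquad|\xi_{a,t}|=o(1),
\end{equation}
\begin{equation}\label{exp}
\F(a,t)=\F(a',t')+\F(b,s)-\ov c_1(\la e^s)^{-m}u_{a',t'}(b)+o(1)\Sigma_N .
\end{equation}
Moreover $\la^{-m}|u_{a',t'}(b)|\asymp\Sigma_N$.
\end{pro}

\begin{proof}
The last claim follows from \eqref{Wi} and \eqref{red}. Write $u'=u_{a',t'}$, $v=u_{b,s}$, $W'=W-W_N$, and
\[
\gamma=\min(W',W_N)/W,\qquad\alpha=\min(1,q-1),\qquad g=S^{q-1}\gamma^\alpha .
\]
We first show that $[g]=o(1)$. By \eqref{Wi} and \eqref{near},
\[
\gamma\le C\min(S-\de_N,\de_N)/S\le C\min(h,\de_N)/S .
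\]
If $n\ge6$, then $\alpha=q-1$, so $g\le C\min(h,\de_N)^{q-1}$ and Lemma \ref{kato} applies. If $n=4,5$, we use that $\gamma=o(1)$ in the cores and $\gamma\le1$ elsewhere. Lemma \ref{kato} and \eqref{low} then give $[g]\le CR^{-2}+o(1)$ for every $R$.

Next, \eqref{3G} shows that, for bounded $f\ge0$,
\begin{equation}\label{dual}
\int_\Om fW'W_N=\int_\Om\de_N^pL^{-1}(fW')\le C[f]\sum_{j<N}\int_{\R^n}\de_N^p\de_j\le C[f]\,\Sigma_N .
\end{equation}

We apply Lemma \ref{path} to $u^0=u'+v$ and $\xi^0=(\xi_{a',t'},\xi_{b,s})$. Here $E=u'^q+v^q-(u'+v)^q$, so $|E|\le C\gamma W^q\le CgW$. Thus $\|L^{-1}E\|_*=o(1)$. Since $\gamma W^2\asymp W'W_N$, estimate \eqref{dual} gives $\int|E|W\le C\Sigma_N$. The components of $\beta$ are $\int\zeta_{ij}v$ for $i<N$, and $\int\zeta_{Nj}u'$. Hence $\sum|\beta_{ij}|\le C\Sigma_N$, and $\kappa=o(1)$.

This proves the first part of \eqref{split}. By Proposition \ref{one}, it also shows that the multipliers of the $N$-th bubble are $o(1)$. Any bubble can be labelled last, so $|\xi_{a,t}|=o(1)$ for all admissible configurations. In particular $|\xi^0|=o(1)$, and Lemma \ref{path} gives
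\[
\F(a,t)=I(u'+v)+o(1)\Sigma_N .
\]

By \eqref{red}, $\int vLu'=\int u'^qv+o(1)\Sigma_N$. By Taylor's formula,
\[
\Big|\frac{(u'+v)^{q+1}-u'^{q+1}-v^{q+1}}{q+1}-u'^qv-v^qu'\Big|\le C(\gamma^2+\gamma^q)W^{q+1}\le CgW'W_N .
\]
With \eqref{dual}, these two facts yield
\[
I(u'+v)=I(u')+I(v)-\int_\Om v^qu'+o(1)\Sigma_N .
\]
By \eqref{dual} again, the part of the last integral outside $B(b,R/\la)$ is $O(R^{-2}\Sigma_N)$. In $B_N$ we have $|u'|\le C\la^m\Sigma_N\le Ch$ and
\[
|\Delta u'|\le C(1+h^{p-1})|u'|\le C\ell^{-2}|u'| .
\]
Since $\la\ell\to\infty$, gradient estimates give $u'=u'(b)+o(1)\la^m\Sigma_N$ in $B(b,R/\la)$. In this ball, $v^q=(1+o(1))\de_{b,\la e^s}^p$ by Proposition \ref{one}. As $\int_{\R^n}\de_{b,\la e^s}^p=\ov c_1(\la e^s)^{-m}$ and $R$ is arbitrary, \eqref{exp} follows.
\end{proof}

Propositions \ref{one} and \ref{add} imply that, for fixed $R$ and uniformly in $i$,
\begin{equation}\label{core}
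u_{a,t}=(1+o(1))\,\de_{a_i,\la e^{t_i}}\quad\mbox{in }B(a_i,R/\la).
\end{equation}

\section{Proof of Theorem \ref{t2}}

We now restrict the points to $\ov D$. We first fix $\eta$ small, and then $\theta$ much smaller than $\eta$. In particular $\ov D\subset D_0$ and $V=(1-\eta)V_0$ on $\partial D$.

\subsection{Choice of the concentration rates}

\begin{lem}\label{convex}
Let $a\in\ov D^N$ be admissible. On the cube $[-t_0,t_0]^N$ we have $D_t^2\F(a,t)\ge\ov c_2\e\,{\rm Id}$. The minimum of $\F(a,\cdot)$ on this cube is attained at a unique point $t(a)$, which is interior.
\end{lem}

\begin{proof}
Fix $i$. By Propositions \ref{one} and \ref{add}, $\F(a,t)$ is the sum of a function independent of $t_i$ and of
\[
\ov c_2\e\big(t_i+\tfrac12e^{-2t_i}+\mathcal E_i(t)\big).
\]
Here $\mathcal E_i$ is holomorphic in the polydisc $|t|<2t_0$, and $|\mathcal E_i|\le C(\eta+\theta)+o(1)$. We apply Cauchy's estimate first in $t_i$, and then along the complex lines $t+zy$ with $\max_j|y_j|\le1$. Taking the supremum over $y$, we get
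\[
|\partial_{t_i}\mathcal E_i|+\sum_j|\partial_{t_j}\partial_{t_i}\mathcal E_i|\le C(\eta+\theta)+o(1)\qquad\mbox{for }|t|\le t_0 .
\]
Since $2e^{-2t_0}>1$, the bound on the Hessian follows from diagonal dominance. The same estimate shows that $\pm\partial_{t_i}\F>0$ when $t_i=\pm t_0$.
\end{proof}

Put $F(a)=\F(a,t(a))$ and $F(\emptyset)=0$. The map $a\mapsto t(a)$ is smooth. By Lemma \ref{crit}, every interior critical point of $F$ gives a solution of $\Pe$. For real parameters $u_{a',t'}(b)>0$. Taking minima in \eqref{exp}, we find a constant $C_1\ge1$ such that
\begin{equation}\label{two}
F(a')+F(b)-C_1\Sigma_N\le F(a',b)\le F(a')+F(b)-C_1^{-1}\Sigma_N .
\end{equation}

\subsection{Choice of the concentration points}

Let $F_0=\max_{b\in\ov D}F(b)$. Proposition \ref{one} gives
\begin{equation}\label{F0}
F_0-F(b)=\frac{\ov c_2\e}2\ln\frac{V_0}{V(b)}+o(\e).
\end{equation}
For $n\ge7$ we need more precision near the maximum. Let $z\in D$ satisfy $V(z)=V_0$. For $r\le1$ with $B(z,2r)\subset D$, put $\omega(r)=\sup_{B(z,2r)}(V_0-V)$.

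\begin{lem}\label{top}
For $b\in B(z,r)$ we have $F_0-F(b)\le C\big(\e\,\omega(r)+(\la r)^{2-n}\big)$.
\end{lem}

\begin{proof}
Section 3 applies uniformly to the potentials $V+\tau(V_0-V)$, $0\le\tau\le1$, with the same $\la$. For real $s$, let $\F^\tau(b,s)$ be the corresponding one-bubble functional, and let $u^\tau$ be the solution of \eqref{red}. The constraints do not depend on $\tau$, so
\[
\partial_\tau\F^\tau(b,s)=\frac12\int_\Om(V_0-V)(u^\tau)^2,\qquad0<u^\tau\le2\de_{b,\la}.
\]
We have $V\le V_0$ in $D_0$, $\int_\Om\de_{b,\la}^2\le C\e$ and $\int_{\Om\setminus B(b,r)}\de_{b,\la}^2\le C(\la r)^{2-n}$. Hence, for $b'\in\ov D$ and $b\in B(z,r)$,
\[
\F(b',s)\le\F^1(b',s)+C\la^{2-n},\qquad \F^1(b,s)\le\F(b,s)+C\big(\e\,\omega(r)+(\la r)^{2-n}\big).
\]
For $\tau=1$ the potential is constant. For every center in $K$, formulas \eqref{red} and \eqref{der} and boundary gradient estimates give
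\[
\partial_{b_k}\F^1=-\int_\Om\big(-\Delta u^1+V_0u^1-(u^1)^q\big)\partial_ku^1=\frac12\int_{\partial\Om}|\nabla u^1|^2\nu_k=O(\la^{2-n}),
\]
where $\nu$ is the outer normal. Thus $\F^1(b',s)\le\F^1(b,s)+C\la^{2-n}$. We combine the three inequalities and minimize in $s$.
\end{proof}

Let $\mathcal O(N,\mu)=\{a\in\ov D^N:\max_i\Sigma_i(a)\le\mu\}$. This is a compact set.

\begin{pro}\label{max}
There is $C_*\ge1$ with the following property. Suppose that $\e$ is small and that
\begin{equation}\label{cond}
C_*\big(\e\,\omega(r)+N(\la r)^{2-n}\big)\le\mu\le\tfrac\theta2\min\{\e,1/N\}.
\end{equation}
Then $\mathcal O(N,\mu)$ is not empty, and every maximum point $a$ of $F$ on this set satisfies
\begin{equation}\label{Psi}
\Psi_i(a):=C_1(F_0-F(a_i))+\Sigma_i(a)<4^{-n}\mu\qquad\mbox{for all }i .
\end{equation}
In particular, $u_{a,t(a)}$ solves $\Pe$.
\end{pro}

\begin{proof}
Put $\mu_*=N(\la r)^{2-n}$. Let $\Gamma$ be the part in $B(z,r)$ of a cubic lattice of mesh $l\asymp rN^{-1/n}$, chosen so that $\#\Gamma\ge3N$. Comparison with an integral gives
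\begin{equation}\label{grid}
\sum_{b\in\Gamma,\ |b-x|\ge l/2}(\la|x-b|)^{2-n}\le C\mu_*\qquad\mbox{for all }x .
\end{equation}
If $C_*$ is large, any $N$ points of $\Gamma$ therefore form an element of $\mathcal O(N,\mu)$.

Let $a$ be a maximum point. Delete from $\Gamma$ the points at distance less than $l/2$ from some $a_j$. At least $2N$ points remain. Summing \eqref{grid} over $x=a_1,\dots,a_N$, we find $N$ remaining points $b$ such that
\begin{equation}\label{site}
\sum_j(\la|b-a_j|)^{2-n}\le C\mu_* .
\end{equation}
We call them \emph{sites}.

We now modify $a$ step by step. As long as some point that has not yet been moved satisfies $\Psi_i\ge4^{-n}\mu$ in the current configuration, we move it to an unused site. By \eqref{grid} and \eqref{site}, at every stage the unmoved points satisfy $\Sigma_i\le\mu+C\mu_*\le2\mu$, and the moved points satisfy $\Sigma_i\le C\mu_*\le\mu$. So all these configurations are admissible. By \eqref{two} and Lemma \ref{top}, each move increases $F$ by at least
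\[
C_1^{-1}4^{-n}\mu-C(\e\,\omega(r)+\mu_*),
\]
which is positive for large $C_*$. The process stops after at most $N$ moves, and the final configuration lies in $\mathcal O(N,\mu)$. By maximality, no move was made. This proves \eqref{Psi}.

By \eqref{F0} and \eqref{Psi}, we have $V(a_i)\ge(1-C\theta)V_0$. As $\theta$ is much smaller than $\eta$, the points $a_i$ stay in a compact subset of $D$. Hence $a$ is an interior point of $\mathcal O(N,\mu)$, and so it is a critical point of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We check \eqref{cond} in three cases.
\begin{itemize}
\item Let $4\le n\le6$. Take $\mu=\theta\e/2$ and fix $r$ with $C_*\omega(r)\le\theta/4$. Since $\Ne\asymp\e\la^{n-2}$ and $\Ne\le1/\e$, condition \eqref{cond} holds for $N\le c\,\Ne$.
\item Let $n\ge7$, with a flat maximum. Fix $z$ and $r$ with $\omega(r)=0$, and take $\mu=C_*N(\la r)^{2-n}$. If $N\le c\la^m$, then $\mu=o(\e)$ and $N\mu\le Cc^2$. So \eqref{cond} holds for small $c$, and $\la^m\asymp\Ne$.
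\item Let $n\ge7$, with a general maximum. Then $\omega(r)\le C_2r^2$ for some $C_2>0$. Take $r=r_0\e^{(n-6)/(2n+4)}$, $\mu=2C_*C_2\e r^2$ and $N\le C_2\e r^n\la^{n-2}$. Then $\mu=o(\e)$ and $N\mu\le Cr_0^{n+2}$. So \eqref{cond} holds for a small fixed $r_0$, and $\e r^n\la^{n-2}\asymp\e^{-2(n-2)/(n+2)}$.
\end{itemize}
Let $a$ be a maximum point in Proposition \ref{max}. Put $u_{\e,N}=u_{a,t(a)}$ and $\la_i=\la e^{t_i(a)}$. The pointwise statements follow from \eqref{adm}, \eqref{red} and \eqref{core}. Proposition \ref{one} and repeated use of \eqref{two} give $F(a)=N(S_n/n+o(1))$. For a solution we have $I(u)=(\frac12-\frac1{q+1})\|u\|^2$, so $\|u_{\e,N}\|^2=N(S_n+o(1))$.

Finally, the set $\{u_{\e,N}\ge c_0\la^m/2\}$ contains all the $a_i$ and is contained in $\bigcup B(a_i,C/\la)$. Since $\la|a_i-a_j|\to\infty$, this set determines $N$.
\end{proof}

By \eqref{core} and lower semicontinuity, each core carries a Dirichlet energy of at least $\int_{B(0,R/2)}|\nabla\de_{0,1}|^2-o(1)$. The total energy is $N(S_n+o(1))$ and $R$ is arbitrary. Therefore
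\begin{equation}\label{dens}
\frac1N\Big(|\nabla u_{\e,N}|^2-S_n\sum_i\mathcal D_{a_i}\Big)\to0\quad\mbox{in the sense of measures on }\ov\Om .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
The first statement follows from Theorems \ref{t1} and \ref{t2} and from \eqref{dens}.

For the second one, consider the caps of a small fixed depth that are cut off from $\Om$ by hyperplanes. Each cap and its reflection lie in $\Om$, close to the boundary point whose normal is orthogonal to the hyperplane. On these two sets, $V$ is decreasing in the inward direction. By the moving plane method \cite{GNN}, every solution is increasing in this direction in the cap. As in \cite{FLN}, each $x$ in a fixed neighborhood of $\partial\Om$ then satisfies $u(x)\le u(y)$ for all $y$ in a set of measure at least $c$, contained in a fixed compact subset of $\Om$. By \eqref{mass}, the solutions are uniformly bounded in this neighborhood. Theorem \ref{t1} now gives $\|u\|^2=\int_\Om u^{q+1}\le C\Ne$.
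\end{proof}

\section{Proof of Theorem \ref{t3}}

In this section $4\le n\le6$, $\mu=\theta\e/2$ and $N\asymp\Ne$. Thus $\ell^{2-n}\asymp\Ne\to\infty$ and $k_\e h\le C\theta$. For $t\in[-t_0,t_0]^N$ we put $w_{a,t}=k_\e u_{a,t}$. Since $\xi_{a,t}=o(1)$, equation \eqref{red} gives
\begin{equation}\label{src}
Lw_{a,t}=(1+o(1))k_\e u_{a,t}^q\asymp k_\e W^q .
\end{equation}
Convergence of measures means weak convergence on $\ov\Om$. For a measure $f\ge0$, we define $L^{-1}f(x)=\int G(x,y)\,df(y)$ at every point $x\in\Om$. We need three lemmas.

\begin{lem}\label{lim}
Let $a\in\mathcal O(N,\mu)$ and suppose that $\nu_\e\sum e^{-mt_i}\mathcal D_{a_i}$ converges to a measure $\rho$. Then $w_{a,t}\to w$ in $L^1(\Om)$ and $Lw_{a,t}\to\chi w^2+\rho$ as measures. Here $w$ is the unique solution of
\[
w=L^{-1}(\chi w^2+\rho),\qquad0\le w\le C\theta .
\]
\end{lem}

\begin{proof}
By \eqref{inout}, \eqref{core}, \eqref{src} and dominated convergence, $\int_{B_i}Lw_{a,t}=\nu_\e(e^{-mt_i}+o(1))$. Since $\ell\to0$, the restriction of $Lw_{a,t}$ to $\bigcup B_i$ converges to $\rho$. The volume of $\bigcup B_i$ is $O(N\ell^n)=O(\ell^2)$. Outside this set, $w_{a,t}\le C\theta$ and $Lw_{a,t}=k_\e^{1-q}w_{a,t}^q$. Moreover $k_\e^{1-q}\to\chi$, because $k_\e\to\infty$ for $n=4,5$, while $k_\e=1/V_0$ and $q\to2$ for $n=6$.

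In particular $Lw_{a,t}$ is bounded in $L^1$, so $w_{a,t}$ is precompact in $L^1$. By dominated convergence, every limit solves the stated problem. Two solutions satisfy $\|w_1-w_2\|_\infty\le C\theta\|w_1-w_2\|_\infty$, so they coincide for small $\theta$.
\end{proof}

\begin{lem}\label{lsc}
Let $f_\e\ge0$ converge to $f$ as measures, and let $x_\e\to x\in\Om$.
\begin{enumerate}
\item[(i)] We have $\liminf L^{-1}f_\e(x_\e)\ge L^{-1}f(x)$.
\item[(ii)] Suppose that $L^{-1}f_\e(x_\e)\to L^{-1}f(x)<\infty$. If $0\le f'_\e\le Cf_\e$ and $f'_\e\to f'$, then $L^{-1}f'_\e(x_\e)\to L^{-1}f'(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), replace $G$ by the continuous kernel $\min(G,M)$, pass to the limit, and let $M\to\infty$. For (ii), apply (i) to $f'_\e$ and to $Cf_\e-f'_\e$.
\end{proof}

The cost of adding a bubble at $b$ to the configuration $a'$ is
\[
J(a',b)=\frac{F(a',b)-F(a')-C_\e}{\ov c_2\e}.
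\]
Since $\eta$ and $\theta$ are small, for $x\in\ov D$ and $|w|\le C\theta$ the point $s(x,w)$ is the unique minimum point of $\varphi(x,\cdot,w)$ on $[-t_0,t_0]$.

\begin{lem}\label{cost}
Let $(a',b)\in\mathcal O(N,\mu)$ and write $t(a',b)=(t',s)$. Then $\sum_j|t'_j-t_j(a')|^2\le C$ and
\[
\varphi\big(b,s,w_{a',t'}(b)\big)-o(1)\le J(a',b)\le\Phi\big(b,w_{a',t(a')}(b)\big)+o(1).
\]
\end{lem}

\begin{proof}
By Propositions \ref{one} and \ref{add}, for all $(\tilde t,\tilde s)\in[-t_0,t_0]^N$ we have $0<w_{a',\tilde t}(b)\le C\theta$ and
\[
\F\big((a',b),(\tilde t,\tilde s)\big)=\F(a',\tilde t)+C_\e+\ov c_2\e\big(\varphi(b,\tilde s,w_{a',\tilde t}(b))+o(1)\big).
\]
Taking $\tilde t=t(a')$ and minimizing in $\tilde s$ gives the upper bound. Taking $(\tilde t,\tilde s)=(t',s)$ gives the lower bound. The two choices together show that $\F(a',t')-F(a')\le C\e$. The first claim then follows from Lemma \ref{convex}.
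\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $a$ be the maximum point that defines $u_\e$. Put $t=t(a)$ and $w_\e=w_{a,t}=k_\e u_\e$. Along a subsequence, $\nu_\e\sum e^{-mt_i}\mathcal D_{a_i}$ converges to a nonzero measure $\rho$ with compact support in $D$. Let $w$ be given by Lemma \ref{lim}. After passing to a further subsequence, the set
\[
D^*=\{b\in D:\ w_\e(b)\to w(b)\}
\]
has full measure in $D$. Define $\Lambda=\sup_{b\in D^*}\Phi(b,w(b))$. Then $\Lambda=\frac12+O(\eta+\theta)$, and $w\ge\psi_\Lambda$ in $D^*$. Locally, $w$ is the sum of a superharmonic function and a continuous one, so at each point it is the limit of its averages over small balls. Hence
\begin{equation}\label{obs}
w\ge\psi_\Lambda\quad\mbox{everywhere in }D .
\end{equation}

\emph{Step 1. Any bubble can be moved to any point $b\in D^*$.} Let $a_j$ be a center nearest to $b$. The functions $f'_\e=k_\e\de_j^p\mathbf 1_{B(a_j,1/\la)}$ are bounded by $CLw_\e$, and their masses tend to zero. By Lemma \ref{lsc}(ii), $L^{-1}f'_\e(b)\to0$. This means that $(1+\la|b-a_j|)^{2-n}=o(\e)$. Since $|b-a_l|\ge|a_j-a_l|/2$ for all $l$, we obtain
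\[
\max_l(\la|b-a_l|)^{2-n}=o(\mu),\qquad\sum_l(\la|b-a_l|)^{2-n}\le2^{n-2}\Sigma_j(a)+o(\mu).
\]
By \eqref{Psi}, replacing any one point of $a$ by $b$ gives an element of $\mathcal O(N,\mu)$.

\emph{Step 2. The points and the rates.} Let $i=i_\e$ be any choice of indices, and take a subsequence along which $a_i\to x\in D$. Let $a'$ and $t'$ be obtained from $a$ and $t$ by deleting the $i$-th entry. For $b\in D^*$, write $t(a',b)=(t'',s)$.

By Lemma \ref{cost}, the Euclidean distances between $t'$, $t(a')$ and $t''$ are bounded. Their $\ell^1$ distances are therefore $O(\sqrt N)=o(N)$. So Lemma \ref{lim} applies to $a'$ with each of these three vectors, and gives the same $\rho$ and $w$. By \eqref{src}, the three corresponding sources are comparable to each other and are bounded by $CLw_\e$. Lemma \ref{lsc} now gives
\[
w_{a',t''}(b)\to w(b),\qquad\liminf w_{a',t(a')}(a_i)\ge w(x).
\]
By Step 1 and the maximality of $a$, we have $J(a',b)\le J(a',a_i)$. Since $\Phi$ is decreasing in its second variable, Lemma \ref{cost} yields
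\begin{equation}\label{chain}
\Phi(b,w(b))-o(1)\le J(a',a_i)\le\Phi\big(a_i,w_{a',t(a')}(a_i)\big)+o(1)\le\Phi(x,w(x))+o(1).
\end{equation}
This holds for every $b\in D^*$, so $\Lambda\le\Phi(x,w(x))$. In other words, $w(x)\le\psi_\Lambda(x)$. By \eqref{obs}, $x$ is a contact point.

It now follows from \eqref{chain} that $J(a',a_i)\to\Lambda$ and that $w_{a',t(a')}(a_i)\to w(x)$. By Lemma \ref{lsc}(ii), also $w_{a',t'}(a_i)\to w(x)$. The lower bound in Lemma \ref{cost} then gives
\[
\varphi(x,t_i,w(x))\le\Lambda+o(1)=\Phi(x,w(x))+o(1).
\]
Hence $t_i\to s_\Lambda(x)$. The indices were arbitrary, so (b) is proved. Statement (c) follows from (b), the definition of $\rho$, and \eqref{dens}. Every point of $\operatorname{supp}\rho$ is a limit of concentration points, so $w=\psi_\Lambda$ on $\operatorname{supp}\rho$.

\emph{Step 3. The measure $\rho$ has a bounded density.} Let $x\in\operatorname{supp}\rho$, and let $r$ be small. Let $\ov w$ be the mean of $w$ over $\partial B(x,2r)$. Since $-\Delta w-\rho$ is a bounded function, Green's representation in $B(x,2r)$ gives
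\[
w(x)-\ov w\ge c\,r^{2-n}\rho(B(x,r))-Cr^2 .
\]
On the other hand, $w(x)=\psi_\Lambda(x)$, $w\ge\psi_\Lambda$ and $\psi_\Lambda\in C^2$, so $w(x)-\ov w\le Cr^2$. Thus $\rho(B(x,r))\le Cr^n$, and $\rho\in L^\infty(\Om)$. Elliptic regularity gives $w\in C^1(\ov\Om)$, which completes the proof of (a). Since $\rho\not\equiv0$, its support has positive Lebesgue measure, and $u_\e$ blows up at each point of it.
\end{proof}

\end{document}
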